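\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem*{thmA}{Theorem A}

\begin{document}
\title[Approximations of arbitrary order]{Approximations of arbitrary order, uniform in time, for the Boltzmann equation without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Zhou replaced the collisions of angle $O(\ep)$ in the homogeneous Boltzmann equation by a Landau operator. For hard potentials they obtained an error $O(\ep^{3-2s})$, with a constant growing in time. We show that the exact order of this approximation is $\ep^{4-2s}$, and that the error decays exponentially in time. We then show that $n$ suitable deflection angles, used instead of the Landau operator, give a cutoff equation of exact order $\ep^{4n+2-2s}$, again uniformly in time. Both results follow from a Lipschitz estimate for the solution in terms of an arbitrarily weak norm of the angular kernel. On bounded time intervals, the upper bounds extend to all soft potentials.
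\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Boltzmann equation}
This paper concerns the approximation of the Cauchy problem
\begin{equation}\label{B}
\pa_tf=Q(f,f),\qquad f|_{t=0}=f_0\ge0,
\end{equation}
for a velocity distribution $f(t,v)$, $v\in\R^3$. The collision operator is
\[
Q(g,h)(v)=\int_{\R^3}\int_{\Sp^2}B(v-v_*,\sigma)\big(g(v_*')h(v')-g(v_*)h(v)\big)\,d\sigma dv_*,
\]
where, with $z=v-v_*$,
\[
v'=\frac{v+v_*}2+\frac{|z|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|z|}2\sigma .
\]
The deflection angle is given by $|z|\cos\theta=z\cdot\sigma$, and $g_*$ stands for $g(v_*)$. By scaling we take $\int f_0=1$. We denote by $M$ the Maxwellian with the mass, momentum and energy of $f_0$.

\subsection{Assumptions on the collision kernel}
The setting is that of \cite{HZ}.
\begin{itemize}
\item (A-1) $B=|z|^\gamma b(\cos\theta)$, and $b$ vanishes for $\theta>\pi/2$.
\item (A-2) $K^{-1}\le\theta^{1+2s}\sin\theta\,b(\cos\theta)\le K$ on $(0,\pi/2]$, with $0<s<1$.
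\item (A-3) $0<\gamma\le2$.
\end{itemize}
In Theorem \ref{soft}, (A-3) is replaced by $-3<\gamma\le0$.

\subsection{Existing results, motivations and difficulties}
Let $Q^\ep$ be the operator obtained by discarding the collisions with $\sin(\theta/2)<\ep$. This truncation produces an error $O(\ep^{2-2s})$; see \cite{HJ,HZ2} for the passage from cutoff to non-cutoff. He and Zhou \cite{HZ} proposed the corrected equation
\begin{equation}\label{HZeq}
\pa_tg=Q^\ep(g,g)+\ep^{2-2s}Q_L(g,g),
\end{equation}
where
\[
Q_L(g,h)=\Lambda\,\nabla\cdot\int|z|^{\gamma}\big(|z|^2\mathrm{Id}-z\otimes z\big)\big(g_*\nabla h-(\nabla g)_*h\big)\,dv_* .
\]
They proved that the error is at most $C(t)\ep^{3-2s}$, in weighted $L^1$ for data in weighted $H^5$, and in weighted $H^N$ for data in weighted $H^{N+5}$. Their constant $C(t)$ grows exponentially. We know of no better result for this problem. For the related grazing limit, estimates that are global in time are available near equilibrium \cite{DHYZ}.

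Three questions remain. What is the true order of \eqref{HZeq}? Can higher orders be reached while keeping positivity, the conservation laws and the $H$ theorem? Does the error stay small for all time when the datum is far from equilibrium? We answer all three.

The first two answers come from one observation. The collision operator with a single deflection angle, divided by $x=\sin^2(\theta/2)$, is a smooth function of $x$, and its value at $x=0$ is a Landau operator. Approximating $Q$ is therefore a quadrature problem in $x$.

The difficulty is stability. Our kernels contain Dirac masses, the cutoff equations have no smoothing effect, and the constants must not depend on the total cross-section. We use an $L^1$ estimate in which all derivatives fall on the exact solution. Estimates of this kind go back to Desvillettes and Mouhot \cite{DM}, and the way we write the error equation and use Povzner's inequality follows \cite{HZ}.

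For large times we use the idea of splitting the linearized operator, due to Mouhot \cite{Mo} and Gualdani, Mischler and Mouhot \cite{GMM}. Tristani \cite{Tr} used it to prove exponential relaxation without cutoff. We also decompose the unknown, in the spirit of Caflisch \cite{Ca}. Our problem is quasilinear and we have no derivative bounds on the approximate solution, so decay of the linearized semigroup is not enough. We construct instead one operator of finite rank that makes all nearby linear operators dissipative at once (Lemma \ref{split}).

\subsection{Related numerical methods and open questions}
Replacing small jumps by a diffusion is classical for L\'evy processes \cite{AR}, and was done for the Kac equation in \cite{FG}. Replacing them by finitely many jumps with the same moments is also a known device for linear problems. It is used in electron transport \cite{FP}, and Tankov \cite{Ta} proved that it gives weak errors of arbitrary order for L\'evy-driven equations on a bounded time interval. Our contribution is the analysis for the nonlinear Boltzmann equation, in a strong norm, uniformly in time, and with matching lower bounds.

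Our constants rely on compactness and are not explicit. We do not treat rough data, nor uniformity in time for soft potentials.

\subsection{Notations and main results}
Let $\lr v=(1+|v|^2)^{1/2}$. The spaces $L^q_l$, $W^{j,q}_l$, $H^j_l$ carry the weight $\lr v^l$, and we abbreviate $\|u\|_l=\|u\|_{L^1_l}$. We fix an even integer $k\ge4$ and put
\[
w=\lr v^k,\qquad Y=W^{2,1}_{k+4},\qquad I=[0,\tfrac12].
\]
We shall use the embedding $H^j_{r+2}\subset W^{j,1}_r$ and the interpolation inequality
\begin{equation}\label{interp}
\|u\|_{H^j_r}\le C\|u\|_{0}^{\vartheta}\,\|u\|_{H^N_{r/(1-\vartheta)}}^{1-\vartheta},\qquad \vartheta=\frac{N-j}{N+2},\quad 0\le j<N,
\end{equation}
which follows from $L^1\subset H^{-2}$.

For $0<x<1$, let $S_x\phi(v,v_*)$ be the mean of $\phi(v')$ over the circle of those $\sigma$ for which $\sin^2(\theta/2)=x$. Put $A_x\phi=(S_x\phi-\phi(v))/x$, and define $G_x$ and $Q_x$ by
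\[
\int G_x(g,h)\phi=\iint g_*h|z|^\gamma S_x\phi,\qquad
\int Q_x(g,h)\phi=\iint g_*h|z|^\gamma A_x\phi .
\]
Let $Q_0$ be the operator $Q_L$ with $\Lambda=1/4$. For a finite measure $\nu$ on $I$ we set
\[
Q_\nu=\int_IQ_x\,\nu(dx).
\]
The letter $\nu$ always denotes a nonnegative measure, and $|\nu|=\nu(I)$. Then $Q_\nu$ conserves mass, momentum and energy, dissipates entropy, and satisfies $Q_\nu(M,M)=0$. We call $\nu$ a \emph{cutoff measure} if its total cross-section $\int x^{-1}d\nu$ is finite. Since $2\pi\sin\theta\,d\theta=4\pi\,dx$,
\begin{equation}\label{mu}
Q=Q_\mu,\qquad \mu(dx)=4\pi x\,b(1-2x)\,dx,\qquad c\,x^{-s}\le\frac{d\mu}{dx}\le Cx^{-s}.
\end{equation}
Our approximate equations are
\begin{equation}\label{Bnu}
\pa_tf^\nu=Q_\nu(f^\nu,f^\nu),\qquad f^\nu|_{t=0}=f_0 .
\end{equation}
Under (A-3), a \emph{solution} is a nonnegative function in $C^1_tL^1_k\cap C_tL^1_{k+4}$. If $\nu$ is not a cutoff measure, we also require it to lie in $C_tY$. Kernels are compared in the distances
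\[
d_m(\mu,\nu)=\sup\Big\{\int_I\psi\,d(\mu-\nu):\ \max_{0\le j\le m}\|\psi^{(j)}\|_{C(I)}\le1\Big\},\qquad m\ge1 .
\]

We take the following regularity result from \cite[Theorem 1.1 and Remark 1.1]{HZ}; see also \cite{He}.

\begin{thmA}
Assume (A-1)--(A-3). Given $N\ge3$ and $l$, there is $l'$ such that, for $0\le f_0\in H^N_{l'}$, problem \eqref{B} has a global nonnegative solution $f$ bounded in $H^N_l$. It satisfies the conservation laws and the entropy inequality. The bound depends on $f_0$ only through an upper bound for $\|f_0\|_{H^N_{l'}}$ and a positive lower bound for its mass. The same holds for \eqref{HZeq}, uniformly for small $\ep$.
\end{thmA}

In \cite{HZ} the operators $Q^\ep$ and $Q_L$ are estimated separately, so the constants there are uniform for $\Lambda$ in a compact subset of $(0,\infty)$. Below, $l_0$ denotes a sufficiently large exponent, depending only on $\gamma$, $s$ and the indices in the statement.

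\begin{thm}\label{main}
Assume (A-1)--(A-3). Let $m\ge1$ and $f_0\in H^{2m+3}_{l_0}$. There are $C,\lambda,\eta_0>0$ such that, whenever $d_m(\mu,\nu)<\eta_0$, any solution of \eqref{Bnu} satisfies
\begin{equation}\label{mainest}
\|f^\nu(t)-f(t)\|_{L^1_k}\le C\,t\,e^{-\lambda t}\,d_m(\mu,\nu)\qquad\text{for all }t\ge0 .
\end{equation}
The solution is unique, and it exists if $\nu$ is a cutoff measure.
\end{thm}

We apply this to three families of measures. Recall that the $n$-point Gauss rule of $\mu$ on an interval $J$ is the measure with $n$ atoms that has the same moments as $\mu|_J$ up to order $2n-1$. Its weights are positive. Its nodes are the zeros of the $n$th orthogonal polynomial and lie in the interior of $J$ \cite[Chapter III]{Sz}. Set
\begin{align*}
\mu^\ep&=\mu|_{[\ep^2,1/2]}+\mu([0,\ep^2])\,\delta_0,\\
\mu^{\ep,n}&=\mu|_{[\ep^2,1/2]}+\text{the $n$-point Gauss rule of $\mu$ on }[0,\ep^2],\\
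\mu^{(n)}&=\text{the $n$-point Gauss rule of $\mu$ on }I .
\end{align*}
The measure $\mu^\ep$ gives equation \eqref{HZeq} with $4\Lambda=\ep^{2s-2}\mu([0,\ep^2])$. By \eqref{mu}, this $\Lambda$ stays in a compact subset of $(0,\infty)$.

\begin{thm}\label{rates}
Assume (A-1)--(A-3). The following estimates hold for all $t\ge0$ and all small $\ep$, with $C,\lambda>0$ independent of $t$ and $\ep$.

\emph{(i)} If $f_0\in H^5_{l_0}$, then $\|f^{\mu^\ep}(t)-f(t)\|_{L^1_k}\le Cte^{-\lambda t}\ep^{4-2s}$. If $N\in\mathbb N$, $l\ge0$ and $f_0\in H^{N+5}_{l_0}$, then
\[
\|f^{\mu^\ep}(t)-f(t)\|_{H^N_l}\le Ce^{-\lambda t}\ep^{4-2s}.
\]

\emph{(ii)} Let $n\ge1$. Then $\mu^{\ep,n}$ is a cutoff measure with total cross-section at most $C_n\ep^{-2s}$, which is the order of that of $Q^\ep$. If $f_0\in H^{4n+3}_{l_0}$, then
\[
\|f^{\mu^{\ep,n}}(t)-f(t)\|_{L^1_k}\le Cte^{-\lambda t}\ep^{4n+2-2s}.
\]

\emph{(iii)} If $f_0$ is a Schwartz function, then for every $m$, as $n\to\infty$,
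\[
\sup_{t\ge0}\|f^{\mu^{(n)}}(t)-f(t)\|_{L^1_k}=O(n^{-m}).
\]
\end{thm}

\begin{rmk}
One additional angle already gives the order $6-2s$, with no Landau operator. If $\Lambda$ in \eqref{HZeq} is kept independent of $\ep$, the factor $\ep^{4-2s}$ in (i) becomes $\ep^{4-2s}+|4\Lambda\ep^{2-2s}-\mu([0,\ep^2])|$. For the right $\Lambda$ this is still $O(\ep^{4-2s})$, provided that $\theta^{1+2s}\sin\theta\,b(\cos\theta)=K_0+O(\theta^2)$.
\end{rmk}

The orders in (i) and (ii) are exact. Write $\mathcal E_m(f_0)=\pa_x^mQ_x(f_0,f_0)|_{x=0}$.

\begin{thm}\label{sharp}
Assume (A-1)--(A-3), and let $(\nu,m)$ be $(\mu^\ep,1)$ or $(\mu^{\ep,n},2n)$. If $f_0\in H^{2m+3}_{l_0}$ and $\mathcal E_m(f_0)\ne0$, there are $c,t_*>0$ such that, for all small $\ep$,
\[
\|f^\nu(t)-f(t)\|_{L^1}\ge c\,t\,\ep^{2m+2-2s},\qquad0\le t\le t_* .
\]
The condition $\mathcal E_m(f_0)\neq0$ holds on an open dense subset of the probability densities in $H^{2m+3}_{l_0}$.
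\end{thm}

For $-3<\gamma\le0$ and $0<\varrho\le1$, let $Q^\varrho_\nu$ be the operator $Q_\nu$ with $|z|^\gamma$ replaced by $\Phi_\varrho=\max(|z|,\varrho)^\gamma$. If $\nu$ is a cutoff measure, the collision rate is bounded. The corresponding equation then has a unique global nonnegative solution $f^{\nu,\varrho}\in C^1_tL^1_2$ with datum $f_0$.

\begin{thm}\label{soft}
Let $-3<\gamma\le0$ and $m\ge1$, and let $0\le f\in C([0,T];H^{2m+2}_{2m+6})$ solve \eqref{B}. There is $C$ such that, for all $\varrho$ and all cutoff measures with $|\nu|\le2|\mu|$,
\[
\sup_{[0,T]}\|f^{\nu,\varrho}-f\|_{L^1_2}\le C\big(d_m(\mu,\nu)+\varrho^{3+\gamma}\big).
\]
Moreover, if $\nu$ is any measure with $|\nu|\le2|\mu|$ and $0\le f^\nu\in C([0,T];H^4_8)$ solves \eqref{Bnu}, then $\sup_{[0,T]}\|f^\nu-f\|_{L^1_2}\le Cd_m(\mu,\nu)$.
\end{thm}

The orders of Theorem \ref{rates} thus persist as long as $f$ is smooth. For global smooth solutions with very soft potentials, see \cite{ISV}.

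\subsection{Plan of the paper}
Section 2 contains the estimates for a single angle. Section 3 solves the cutoff equations and proves stability, first on bounded time intervals and then near equilibrium. The four theorems are proved in Section 4.

\section{Estimates of the collision operators}
We freeze the first argument at a Dirac mass, using $Q_x(g,h)=\int g(y)Q_x(\delta_y,h)\,dy$. For fixed $y$, let $\mathcal C_rh(v)$ be the mean of $h(v+r|v-y|\omega)$ over the unit vectors $\omega\perp v-y$. The first lemma is a form of the change of variables in the cancellation lemma of \cite{ADVW}.

\begin{lem}\label{carl}
Let $0<x<1$ and $\tau=\sqrt{x/(1-x)}$, and allow a general kinetic factor $\Phi(|z|)$ in place of $|z|^\gamma$. Then
\begin{equation}\label{carleman}
G_x(\delta_y,h)(v)=(1-x)^{-3/2}\,\Phi\Big(\frac{|v-y|}{\sqrt{1-x}}\Big)\,\mathcal C_\tau h(v).
\end{equation}
Moreover $\int\mathcal C_rh=(1+r^2)^{-3/2}\int h$, and $G_x(g,h)=G_{1-x}(h,g)$.
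\end{lem}

\begin{proof}
Put $c=\cos(\theta/2)=\sqrt{1-x}$ and $v=y+\rho e$ with $e\in\Sp^2$. Then $v'=y+c\rho e'$, where $e'$ is uniformly distributed on the circle $e\cdot e'=c$. The resulting measure on pairs $(e,e')$ is symmetric, so we may average over $e$ at fixed $e'$. Change $\rho$ into $\rho'=c\rho$. Then $\rho^2d\rho=c^{-3}\rho'^2d\rho'$ and $v=v'+\tau\rho'\omega$ with $\omega\perp e'$. This gives \eqref{carleman}. The second assertion is the case $\Phi=1$, integrated in $v$. The third follows by exchanging $v$ and $v_*$.
\end{proof}

\begin{lem}\label{smooth}
Let $\gamma>-3$, $l\ge0$ and $m\ge0$. Let $q=1$, or $q=2$ if $\gamma>0$. Uniformly for $x\in I$,
\begin{equation}\label{point}
\|\pa_x^mQ_x(\delta_y,h)\|_{L^q_l}\le C\big(1+\sqrt x\lr y\big)^l\sum_{j=0}^{m+1}\big\||\cdot-y|^{\gamma+2j}\nabla^{2j}h\big\|_{L^q_l}.
\end{equation}
Under (A-3), the map $x\mapsto Q_x(g,h)$ belongs to $C^m(I;L^q_l)$ whenever the right side of \eqref{bil} is finite, and
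\begin{align}
\|\pa_x^mQ_x(g,h)\|_{L^q_l}&\le C\|g\|_{l+2m+4}\|h\|_{W^{2m+2,q}_{l+2m+4}},\label{bil}\\
\|Q_{\nu-\mu}(g,h)\|_{L^q_l}&\le Cd_m(\mu,\nu)\|g\|_{l+2m+4}\|h\|_{W^{2m+2,q}_{l+2m+4}}\quad(m\ge1).\label{cons}
\end{align}
In \eqref{cons}, $\mu$ may be any finite measure on $I$.
\end{lem}

\begin{proof}
By density, take $h$ in the Schwartz class. Fix $v\neq y$ and write $z=v-y$. The function $F(r)=\mathcal C_rh(v)$ is smooth and even, and $|F^{(2j)}(r)|\le|z|^{2j}\mathcal C_r|\nabla^{2j}h|(v)$. Write $F(r)=\tilde F(r^2)$. Then $\tilde F'(r^2)=\frac12\int_0^1F''(ar)\,da$, which is again smooth and even in $r$. By induction, $\tilde F^{(j)}(r^2)$ is the integral of $F^{(2j)}(ar)$ against a fixed finite measure in $a\in[0,1]$.

By \eqref{carleman},
\begin{equation}\label{P}
Q_x(\delta_y,h)(v)=\int_0^1P'(ax)\,da,\qquad P(x)=\frac{|z|^\gamma}{(1-x)^{(3+\gamma)/2}}\,\tilde F\Big(\frac x{1-x}\Big).
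\end{equation}
Here
\[
P'(0)=\tfrac14|z|^\gamma\big[(|z|^2\mathrm{Id}-z\otimes z):\nabla^2h+2(\gamma+3)h\big]=Q_0(\delta_y,h),
\]
so \eqref{P} also holds at $x=0$. Differentiating it, we find
\begin{equation}\label{pw}
|\pa_x^mQ_x(\delta_y,h)(v)|\le\sum_{j=0}^{m+1}|z|^{\gamma+2j}\int\mathcal C_r|\nabla^{2j}h|(v)\,\varpi(dr).
\end{equation}
The measure $\varpi\ge0$ is supported in $[0,\sqrt{2x}]$, does not depend on $v,y,h$, and has mass bounded uniformly in $x$.

For $r\le\sqrt{2x}\le1$, the point $\tilde v=v+r|z|\omega$ satisfies
\[
|z|\le|\tilde v-y|\le\sqrt2|z|,\qquad\lr v\le\lr{\tilde v}+r|\tilde v-y|\le2\lr{\tilde v}\big(1+\sqrt x\lr y\big).
\]
We may therefore move the weights inside $\mathcal C_r$. By Lemma \ref{carl} and Jensen's inequality, $\mathcal C_r$ is a contraction of $L^q$. This proves \eqref{point}, and integration against $|g(y)|$ gives \eqref{bil}. For smooth and rapidly decaying arguments, the $C^m$ regularity follows from the bound on the derivative of order $m+1$. It extends by density. Finally, \eqref{cons} follows by applying the definition of $d_m$ to $x\mapsto\int Q_x(g,h)\phi$, with $\phi$ in the dual of $L^q_l$.
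\end{proof}

Next comes a Povzner inequality that is uniform in the angle.

\begin{lem}\label{povz}
For even $l\ge4$ and $0<x\le\frac12$,
\[
A_x\lr\cdot^l\le-\tfrac32\lr v^l+\tfrac12\lr{v_*}^l+C_l\big(\lr v^{l-2}\lr{v_*}^2+\lr v^2\lr{v_*}^{l-2}\big).
\]
Also $A_x\lr\cdot^2=|v_*|^2-|v|^2$.
\end{lem}

\begin{proof}
With $a=\lr v^2$, $a_*=\lr{v_*}^2$ and a suitable azimuth $\varphi$,
\[
\lr{v'}^2=(1-x)a+xa_*+2\sqrt{x(1-x)}\,|v\times v_*|\cos\varphi .
\]
Averaging gives the last assertion. Now raise this identity to the power $p=l/2$ and average. The odd powers of $\cos\varphi$ disappear. Apart from $(1-x)^pa^p$ and $x^pa_*^p$, each remaining term is at most $Cxa^ia_*^{p-i}$ for some $1\le i\le p-1$. It remains to note that $(1-(1-x)^p)/x\ge2-x\ge\frac32$ and $x^{p-1}\le\frac12$.
\end{proof}

From now until the proof of Theorem \ref{soft} we assume (A-3). We call a pair $(g,h)$ \emph{$D$-admissible} if
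\[
g,h\ge0,\qquad\|g\|_0\ge\tfrac12,\qquad\|h\|_0\le2\|g\|_0,\qquad\|g\|_{k+4}+\|h\|_Y\le D .
\]
For such a pair we put $p_x(y)=\int g_*|y-v_*|^\gamma A_xw(y,v_*)\,dv_*$.

\begin{lem}\label{drift}
If $(g,h)$ is $D$-admissible, then for $0<x\le\frac12$,
\[
p_x(y)+\|Q_x(\delta_y,h)\|_k\le-\tfrac18\lr y^{k+\gamma}+C_D .
\]
\end{lem}

\begin{proof}
Let $\beta=\min(\gamma,1)$, so that $\big||y-v|^\gamma-\lr y^\gamma\big|\le C\lr v^\gamma\lr y^{\gamma-\beta}$. Lemma \ref{povz} gives
\[
p_x(y)\le-\tfrac32\|g\|_0\lr y^{k+\gamma}+C_D\lr y^{k+\gamma-\beta}.
\]
If $x\le\lr y^{-2}$, then \eqref{point} gives $\|Q_x(\delta_y,h)\|_k\le C_D\lr y^{\gamma+2}$. If $x>\lr y^{-2}$, we estimate gain and loss separately and use Lemma \ref{povz} again:
\begin{align*}
\|Q_x(\delta_y,h)\|_k&\le\int h|v-y|^\gamma\Big(A_xw(v,y)+\frac{2w(v)}x\Big)dv\\
&\le\int h|v-y|^\gamma\big(\tfrac12\lr y^k+C\lr v^k\lr y^{k-2}\big)dv .
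\end{align*}
Since $k\ge4$, in both cases $\|Q_x(\delta_y,h)\|_k\le\frac12\|h\|_0\lr y^{k+\gamma}+C_D\lr y^{k+\gamma-\beta}$. The lemma follows because $-\frac32\|g\|_0+\frac12\|h\|_0\le-\frac14$.
\end{proof}

\section{Well-posedness and stability for the approximate equations}
\subsection{Well-posedness for cutoff measures}
The next lemma is classical for integrable $b$ \cite{Ar}. We include the argument because our kernels are measures.

\begin{lem}\label{exist}
Let $\nu$ be a cutoff measure, and let $0\le g_0\in L^1_{k+10}$ with $\|g_0\|_0\ge\frac12$. Then $\pa_tg=Q_\nu(g,g)$ has a unique global solution with datum $g_0$. It conserves mass, momentum and energy, and $\sup_t\|g(t)\|_{k+8}\le C$, where $C$ depends only on $k$, $\gamma$ and an upper bound for $\|g_0\|_{k+8}$.
\end{lem}

\begin{proof}
Replace $|z|^\gamma$ by $\Phi_j=\min(|z|^\gamma,j)$. The operator is then bounded on $L^1_{k+10}$, and Picard iteration gives a local solution $g_j$, which is nonnegative and conservative. For any kinetic factor $0\le\Phi\le|z|^\gamma$ and even $l\ge4$, Lemma \ref{povz}, symmetrized in $(v,v_*)$, and H\"older's inequality give
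\begin{equation}\label{mom}
\frac d{dt}\|g\|_l\le|\nu|\Big(-\iint gg_*\Phi\lr v^l+C\|g\|_2\|g\|_l\Big).
\end{equation}
Hence $g_j$ is global, and bounded in $L^1_{k+10}$ on bounded time intervals, uniformly in $j$.

Let $i\le j$. Test the equation for $g_j-g_i$ with $\sgn(g_j-g_i)\lr v^2$. The symmetrized weak form, the conservation of energy in a collision and $0\le\Phi_j-\Phi_i\le|z|^{2\gamma}/i$ yield
\[
\frac d{dt}\|g_j-g_i\|_2\le C\Big(\int\frac{d\nu}x\Big)\Big(\|g_j+g_i\|_4\|g_j-g_i\|_2+\frac1i\|g_i\|_6^2\Big).
\]
Thus $g_j$ converges in $C_tL^1_l$ for every $l<k+10$, and the limit is a solution. The same computation gives uniqueness.

Finally use \eqref{mom} with $l=k+8$ and $\Phi=|z|^\gamma\ge\frac12\lr v^\gamma-\lr{v_*}^\gamma$. Its right side is at most $|\nu|(-\frac14\|g\|_{l+\gamma}+C\|g\|_l)\le|\nu|(C'-\|g\|_l)$. This gives the uniform bound.
\end{proof}

\subsection{The linear equation on bounded time intervals}
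Let $\nu$ be a cutoff measure. Consider functions $u\in C^1_tL^1_k\cap C_tL^1_{k+4}$ satisfying
\begin{equation}\label{lin}
\pa_tu=\mathcal L_tu+R,\qquad\mathcal L_tu=Q_\nu(g(t),u)+Q_\nu(u,h(t)).
\end{equation}

\begin{prop}\label{finite}
If $(g(t),h(t))$ is $D$-admissible for all $t$, then
\[
\|u(t)\|_k\le e^{C_D|\nu|t}\Big(\|u(0)\|_k+\int_0^t\|R\|_k\Big).
\]
\end{prop}

\begin{proof}
Since $|G_x(g,u)|\le G_x(g,|u|)$ and $A_x1=0$, we have, for every constant $w_0\ge0$,
\begin{equation}\label{kato}
\int Q_x(g,u)\sgn(u)(w+w_0)\le\int|u|\,p_x .
\end{equation}
Also $\|Q_x(u,h)\|_k\le\int|u(y)|\,\|Q_x(\delta_y,h)\|_k\,dy$. Lemma \ref{drift} therefore gives $\frac d{dt}\|u\|_k\le C_D|\nu|\|u\|_0+\|R\|_k$, and Gronwall's lemma applies.
\end{proof}

The estimate does not involve the total cross-section. This allows us to reduce everything to cutoff measures.

\begin{lem}\label{limit}
Let $\nu$ be any measure, and let $\nu_j$ be its image under $x\mapsto\max(x,1/j)$, $j\ge2$. Let $h$ be a solution of $\pa_th=Q_\nu(h,h)$ whose datum is as in Lemma \ref{exist}, and let $g_j$ be the solution for $\nu_j$ with the same datum. Then $d_1(\nu,\nu_j)\le|\nu|/j$, and $g_j\to h$ in $L^1_k$, locally uniformly in time. In particular, $h$ is unique.
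\end{lem}

\begin{proof}
The bound on $d_1$ is immediate. The difference $g_j-h$ solves \eqref{lin} for $(\nu_j,g_j,h)$, with $R=Q_{\nu_j-\nu}(h,h)$. By Lemma \ref{smooth} with $m=0$, $\|R(t)\|_k$ is locally bounded, uniformly in $j$, and tends to $0$ for each $t$. Apply Proposition \ref{finite}.
\end{proof}

\subsection{The linear equation near equilibrium}
Let $Lu=Q(M,u)+Q(u,M)$. Let $\Pi$ be the projection onto the span of $M$, $v_iM$, $|v|^2M$ that preserves mass, momentum and energy. It is bounded on $L^1_k$ and orthogonal in $\mathcal H=L^2(M^{-1}dv)$. We say that $(\nu,g,h)$ is \emph{$\eta$-close} if $\nu$ is a cutoff measure, $g$ and $h$ are probability densities, and
\[
d_1(\mu,\nu)+\|g-M\|_{k+4}+\|h-M\|_Y\le\eta .
\]

\begin{lem}\label{split}
There are constants $w_0,\kappa,\eta_1>0$, disjoint bounded Borel sets $E_1,\dots,E_J$ and functions $a_1,\dots,a_J\in C_c^\infty$ with the following property. Put $W=w+w_0$ and $\mathcal Fu=\sum_ja_j\int_{E_j}u$. If $(\nu,g,h)$ is $\eta_1$-close, then for all $u\in L^1_{k+4}$,
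\[
\int\big[Q_\nu(g,u)+Q_\nu(u,h)-\mathcal Fu\big]\sgn(u)W\le-\kappa\int|u|W .
\]
\end{lem}

\begin{proof}
Write $\|u\|_W=\int|u|W$. Take $\eta_1\le\min(1,|\mu|/2)$. Then $|\mu|/2\le|\nu|\le2|\mu|$, and $(g,h)$ is $D$-admissible for a fixed $D$. Let $\chi:I\to[0,1]$ be smooth, equal to $0$ on $[0,\frac18]$ and to $1$ on $[\frac14,\frac12]$. Define
\begin{align*}
\mathcal K_y&=\int\Big[\frac{\chi(x)}xG_x(g,\delta_y)+Q_x(\delta_y,h)\Big]\nu(dx),\\
\ell(y)&=(g*|\cdot|^\gamma)(y)\int\frac{\chi(x)}x\,\nu(dx).
\end{align*}
Then
\[
Q_\nu(g,u)+Q_\nu(u,h)=Q_{(1-\chi)\nu}(g,u)-\ell u+\int u(y)\mathcal K_y\,dy .
\]
By \eqref{kato}, the integral to be estimated is at most $\int|u|\Gamma$, where
\[
\Gamma(y)=\int(1-\chi)p_x(y)\,d\nu-\ell(y)W(y)+\Big\|\mathcal K_y-\sum_j\mathbf 1_{E_j}(y)a_j\Big\|_W .
\]
It suffices to arrange that $\Gamma\le-\kappa W$. The sets $E_j$ will form a partition of a ball $\{|y|\le R_0\}$.

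\smallskip\noindent\textit{Step 1: Choice of $w_0$.}
We have $M*|\cdot|^\gamma\ge c\lr y^\gamma$ and $|(g-M)*|\cdot|^\gamma|\le C\eta_1\lr y^\gamma$. Also $\int\chi x^{-1}d\mu>0$. Hence, for all small $\eta_1$, $\ell\ge\ell_0$ with a fixed $\ell_0>0$. By Lemma \ref{drift}, $\int(1-\chi)p_x\,d\nu\le C_0$ with a fixed $C_0>0$. Taking $w_0=2(C_0+1)/\ell_0$, we get
\begin{equation}\label{inside}
\int(1-\chi)p_x\,d\nu-\ell W\le-1-\tfrac12\ell_0W\qquad\text{on }\R^3 .
\end{equation}

\noindent\textit{Step 2: Choice of $R_0$.}
By the definition of $G_x$,
\[
x^{-1}\|G_x(g,\delta_y)\|_W=p_x(y)+x^{-1}W(y)(g*|\cdot|^\gamma)(y).
\]
For $y$ outside $\bigcup E_j$, Lemma \ref{drift} and \eqref{point} with $l=0$ therefore give
\[
\Gamma(y)\le\int\big[p_x(y)+\|Q_x(\delta_y,h)\|_W\big]d\nu\le|\nu|\big(-\tfrac18\lr y^{k+\gamma}+C+Cw_0\lr y^{\gamma+2}\big).
\]
We fix $R_0$ so large that the right side is at most $-|\mu|W(y)/32$ for $|y|>R_0$.

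\smallskip\noindent\textit{Step 3: Choice of $E_j$, $a_j$ and $\eta_1$.}
Consider
\[
\mathcal N(x,y)=\frac{\chi(x)}xG_{1-x}(\delta_y,M)+Q_x(\delta_y,M),\qquad x\in I,\quad|y|\le R_0 .
\]
By \eqref{carleman} and \eqref{P}, its value at $v$ is continuous in $(x,y)$ where $y\ne v$. It is bounded by $Ce^{-c|v|^2}$, by \eqref{pw} and the inequality $|\tilde v-y|\ge|v-y|$. So $\mathcal N$ is uniformly continuous with values in $L^1_k$.

In particular, $\mathcal K^0_y=\int\mathcal N(x,y)\mu(dx)$ is uniformly continuous in $y$. We can thus partition the ball into finitely many sets $E_j$, and choose $a_j\in C_c^\infty$, so that $\|\mathcal K^0_y-a_j\|_W\le\frac12$ on $E_j$. Next, by Lemma \ref{carl},
\[
\mathcal K_y-\mathcal K_y^0=\int\Big[\frac\chi xG_x(g-M,\delta_y)+Q_x(\delta_y,h-M)\Big]d\nu+\int\mathcal N(x,y)\,d(\nu-\mu).
\]
On the ball, the first term is $O(\eta_1)$ in $L^1_k$, by the definition of $G_x$ and \eqref{point}. The second tends to $0$ with $d_1(\mu,\nu)$, uniformly in $y$, as one sees by mollifying $\mathcal N$ in $x$. For small $\eta_1$ we thus have $\|\mathcal K_y-a_j\|_W\le1$ on $E_j$. Then \eqref{inside} gives $\Gamma\le-\frac12\ell_0W$ on the ball.
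\end{proof}

We also need the evolution of the functions $a_j$ under $L$. Smooth approximate solutions will suffice.

\begin{lem}\label{approx}
There is $\lambda_0>0$, and for each $a\in C_c^\infty$ there is $C_a$, with the following property. For all $T,\eta>0$ there is a function $U$, belonging to $C^1([0,T];H^N_l)$ for all $N$ and $l$, such that on $[0,T]$
\[
U(0)=a,\qquad\|\pa_tU-LU\|_k\le\eta,\qquad\|(1-\Pi)U(t)\|_k\le C_ae^{-\lambda_0t}.
\]
\end{lem}

\begin{proof}
\noindent\textit{Step 1: Construction.}
For small $\alpha>0$ the function $M+\alpha a$ is nonnegative. Let $F^\alpha$ be the solution of \eqref{B} with this datum, and put $U^\alpha=(F^\alpha-M)/\alpha$. By Theorem A, $\|U^\alpha\|_{H^N_l}\le C/\alpha$ for all $N,l$. The regularity in time follows from the equation, Leibniz's rule and \eqref{bil}.

Apply Proposition \ref{finite}, with $h=M$ and $R=0$, to the cutoff approximations of $F^\alpha$ given by Lemma \ref{limit}. In the limit we get $\|U^\alpha\|_k\le C_{a,T}$ on $[0,T]$. Then \eqref{interp}, with $j=2$ and $N=10$, gives $\|U^\alpha\|_Y\le C_{a,T}\alpha^{-1/3}$. By \eqref{bil},
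\begin{equation}\label{res}
\|\pa_tU^\alpha-LU^\alpha\|_k=\alpha\|Q(U^\alpha,U^\alpha)\|_k\le C_{a,T}\,\alpha^{1/3}.
\end{equation}

\noindent\textit{Step 2: A decaying comparison function.}
For $0<\rho\le\frac18$, define $L_\rho$ like $L$, with $\mu|_{[\rho,1/2]}$ in place of $\mu$. It is symmetric in $\mathcal H$ on the space $\mathcal D$ of functions $M\phi$ with $\phi$ measurable and of polynomial growth, and it vanishes on the range of $\Pi$.

We use the theorem of Baranger and Mouhot \cite[Theorem 1.1]{BM}: for a kernel $|z|^\gamma\tilde b(\cos\theta)$ with $\gamma>0$ and
\[
\inf_{\sigma_1,\sigma_2\in\Sp^2}\int_{\Sp^2}\min\{\tilde b(\sigma_1\cdot\sigma),\tilde b(\sigma_2\cdot\sigma)\}\,d\sigma>0,
\]
the Dirichlet form of the linearized operator dominates a positive multiple of $\|(1-\Pi)u\|_{\mathcal H}^2$. The condition holds for $\tilde b=\mathbf 1_{|\cos\theta|\le3/4}$, since this band covers three quarters of the sphere. The Dirichlet form is monotone in the kernel and invariant under $\sigma\to-\sigma$. Hence, by (A-2),
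\[
-\lr{L_\rho u,u}_{\mathcal H}\ge\lambda_0\|(1-\Pi)u\|^2_{\mathcal H}\quad\text{on }\mathcal D,
\]
with $\lambda_0$ independent of $\rho$.

Let $\bar L_\rho$ be the Friedrichs extension and $V_\rho(t)=e^{t\bar L_\rho}a$. Then $V_\rho\in C^1_t\mathcal H$ and $\|(1-\Pi)V_\rho(t)\|_{\mathcal H}\le e^{-\lambda_0t}\|a\|_{\mathcal H}$. The space $\mathcal H$ embeds in every $L^1_l$, and testing against $\mathcal D$ shows that $\pa_tV_\rho=L_\rho V_\rho$.

\smallskip\noindent\textit{Step 3: Comparison.}
The difference $U^\alpha-V_\rho$ solves \eqref{lin} with $g=h=M$, zero datum and
\[
R=(\pa_tU^\alpha-LU^\alpha)+(L-L_\rho)U^\alpha .
\]
For fixed $\alpha$, the last term tends to $0$ in $C([0,T];L^1_k)$ as $\rho\to0$, by \eqref{bil}. Proposition \ref{finite} and \eqref{res} then give
\[
\|(1-\Pi)U^\alpha(t)\|_k\le C\|a\|_{\mathcal H}e^{-\lambda_0t}+C_{a,T}\,\alpha^{1/3}.
\]
Take $U=U^\alpha$ with $C_{a,T}\,\alpha^{1/3}\le\min(\eta,e^{-\lambda_0T})$.
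\end{proof}

\begin{prop}\label{contract}
There are $T_1,\eta_2,C>0$ with the following property. Suppose that, on $[t_0,t_0+T_1]$, the triple $(\nu,g(t),h(t))$ is $\eta_2$-close, $u$ solves \eqref{lin}, and $\Pi u=0$. Then
\[
\|u(t_0+T_1)\|_k\le\tfrac12\|u(t_0)\|_k+C\int_{t_0}^{t_0+T_1}\|R\|_k .
\]
\end{prop}

\begin{proof}
Take $t_0=0$. We may assume $\kappa\le\lambda_0$. Fix $T>0$, to be chosen at the end, and put $\eta'=e^{-\kappa T}/(2T^2)$. Let $U_j$ be given by Lemma \ref{approx} for $a_j$, with $\|\pa_tU_j-LU_j\|_W\le\eta'/2$. By \eqref{bil} and \eqref{cons},
\[
\|(\mathcal L_t-L)U_j(\tau)\|_W\le C\eta_2\|U_j(\tau)\|_{W^{4,1}_{k+6}}.
\]
So we can choose $\eta_2\le\eta_1$, depending on $T$, such that
\begin{equation}\label{small}
\|\mathcal L_tU_j(\tau)-U_j'(\tau)\|_W\le\eta'\qquad\text{for }t,\tau\in[0,T].
\end{equation}

Let $c_1,\dots,c_J$ be the continuous solution of the linear Volterra system
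\[
c_i(t)=\int_{E_i}u^\flat(t),\qquad\text{where}\quad u^\flat(t)=u(t)-\sum_j\int_0^tU_j(t-\tau)c_j(\tau)\,d\tau .
\]
Since $\sum_jU_j(0)c_j=\mathcal Fu^\flat$, we have $u^\flat(0)=u(0)$ and
\[
\pa_tu^\flat=(\mathcal L_t-\mathcal F)u^\flat+R+\sum_j\int_0^t\big[\mathcal L_tU_j(t-\tau)-U_j'(t-\tau)\big]c_j(\tau)\,d\tau .
\]
Put $X=\|u^\flat\|_W$ and $\mathcal R=\int_0^T\|R\|_W$, and note that $\sum_j|c_j|\le X$. Lemma \ref{split} and \eqref{small} give
\[
X'\le-\kappa X+\|R\|_W+\eta'\int_0^tX .
\]
Hence $X(t)\le e^{-\kappa t}X(0)+\mathcal R+\frac12e^{-\kappa T}\max_{[0,T]}X$. This yields first $\max X\le2(X(0)+\mathcal R)$, and then
\[
X(t)\le2e^{-\kappa t}X(0)+2\mathcal R .
\]
Because $u=(1-\Pi)u$, the decay in Lemma \ref{approx} now implies
\[
\|u(T)\|_k\le CX(T)+C\int_0^Te^{-\lambda_0(T-\tau)}X(\tau)\,d\tau\le C(1+T)e^{-\kappa T}\|u(0)\|_k+C\mathcal R .
\]
Here $C$ does not depend on $T$. Choose $T=T_1$ so that $C(1+T_1)e^{-\kappa T_1}\le\frac12$.
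\end{proof}

\section{Error estimates for the approximations}
\noindent\textbf{Proof of Theorem \ref{main}.}
Existence and uniqueness are contained in Lemmas \ref{exist} and \ref{limit}. By Lemma \ref{limit} and $d_m\le d_1$, it suffices to prove \eqref{mainest} for cutoff measures. We have $|\nu|\le|\mu|+d_m(\mu,\nu)$. Mollifying the test functions then shows that $d_1(\mu,\nu)$ is as small as we wish when $\eta_0$ is small.

By Theorem A, $f$ is bounded in $H^{2m+3}_l$, with $l$ as large as we need. By the equation and \eqref{interp}, it is continuous with values in $Z=W^{2m+2,1}_{k+2m+4}$. Write $g=f^\nu$, $u=g-f$ and $d=d_m(\mu,\nu)$. Then $u(0)=0$, $\Pi u=0$ and
\begin{equation}\label{err}
\pa_tu=Q_\nu(g,u)+Q_\nu(u,f)+R,\qquad R=Q_{\nu-\mu}(f,f).
\end{equation}
Since $Q_x(M,M)=0$, we have $R=Q_{\nu-\mu}(f-M,f)+Q_{\nu-\mu}(M,f-M)$. By \eqref{cons},
\begin{equation}\label{Rb}
\|R(t)\|_k\le Cd\,\|f(t)-M\|_Z .
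\end{equation}

\noindent\textit{Step 1: Bounded times.}
Lemma \ref{exist}, Proposition \ref{finite} and \eqref{Rb} give
\begin{equation}\label{ft}
\|u(t)\|_k\le Cd\,te^{Ct}.
\end{equation}

\noindent\textit{Step 2: Relaxation, uniformly in $\nu$.}
By the entropy inequality, the entropy dissipation of $f$ tends to $0$ along a sequence $t_j\to\infty$. By compactness, a subsequence of $f(t_j)$ converges uniformly and in $L^1_k$. By Fatou's lemma the limit has zero dissipation. It is therefore a Maxwellian, and by conservation it is $M$.

The function $g-M$ solves \eqref{lin} with $h=M$ and $R=0$, and $\Pi(g-M)=0$. By Lemma \ref{exist}, $\|g-M\|_{k+4}\le C\|g-M\|_k^{1/2}$. Together with Proposition \ref{finite}, this gives $\eta_3>0$ such that the conditions
\[
d_1(\mu,\nu)\le\eta_3,\qquad\|g(t)-M\|_k\le\eta_3
\]
make $(\nu,g,M)$ $\eta_2$-close on $[t,t+T_1]$. In that case Proposition \ref{contract} gives $\|g(t+T_1)-M\|_k\le\frac12\|g(t)-M\|_k$, and the argument can be repeated.

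Fix $t_0$ with $\|f(t_0)-M\|_k\le\eta_3/2$. By \eqref{ft}, both conditions hold at $t_0$ if $\eta_0$ is small. Hence $\|g(t)-M\|_k\le Ce^{-\lambda_1t}$, with constants independent of $\nu$. By Lemma \ref{limit}, $f$ obeys the same bound. Interpolating, we find $\lambda_2>0$ such that
\begin{equation}\label{relax}
\|g(t)-M\|_{k+4}+\|f(t)-M\|_Z\le Ce^{-\lambda_2t}.
\end{equation}

\noindent\textit{Step 3: Large times.}
Decrease $\eta_0$ so that $d_1(\mu,\nu)\le\eta_2/2$. By \eqref{relax}, there is $t_1$, independent of $\nu$, such that $(\nu,g(t),f(t))$ is $\eta_2$-close for $t\ge t_1$. Proposition \ref{contract}, \eqref{Rb} and \eqref{relax} give
\[
\|u(t+T_1)\|_k\le\tfrac12\|u(t)\|_k+Cd\,e^{-\lambda_2t},\qquad t\ge t_1 .
\]
We iterate this, starting from \eqref{ft} on $[0,t_1+T_1]$. The result is \eqref{mainest}, for any positive $\lambda<\min(\lambda_2,T_1^{-1}\log2)$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{rates}.}

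\noindent\textit{Step 1: The $L^1_k$ estimates.}
Let $(\nu,m)$ be $(\mu^\ep,1)$ or $(\mu^{\ep,n},2n)$. The measure $\mu-\nu$ is supported in $[0,\ep^2]$ and annihilates the polynomials of degree less than $m$. Its total variation is at most $2\mu([0,\ep^2])\le C\ep^{2-2s}$. Taylor's formula gives
\begin{equation}\label{dm}
d_m(\mu,\nu)\le C\ep^{2m+2-2s}.
\end{equation}
By Jackson's theorem, each function in the unit ball of $C^m(I)$ is within $C_mn^{-m}$ of a polynomial of degree less than $2n$. Hence $d_m(\mu,\mu^{(n)})\le2|\mu|C_mn^{-m}$. All the $L^1_k$ estimates now follow from Theorem \ref{main}. For $\mu^\ep$, the solution is provided by Theorem A.

\smallskip\noindent\textit{Step 2: The total cross-section.}
Let $x_1$ be the smallest Gauss node in $[0,\ep^2]$. Let $P\neq0$ be a polynomial of degree $n-1$ vanishing at the other nodes. The rule is exact for $P^2$ and $xP^2$, so
\[
x_1=\int_0^{\ep^2}xP^2d\mu\Big/\int_0^{\ep^2}P^2d\mu\ \ge\ c_n\ep^2 .
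\]
The inequality follows from \eqref{mu}, scaling, and the equivalence of norms on polynomials of degree less than $n$. Therefore
\[
\int x^{-1}d\mu^{\ep,n}\le C\ep^{-2s}+x_1^{-1}\mu([0,\ep^2])\le C_n\ep^{-2s}.
\]

\noindent\textit{Step 3: The Sobolev estimate.}
We use the energy method of \cite{HZ}. Let $\nu=\mu^\ep$, $g=f^\nu$ and $\|\phi\|_{\ep,l}^2=\|\phi\|_{H^s_l}^2+\ep^{2-2s}\|\phi\|^2_{H^1_l}$. By \cite[Theorems 2.1--2.3]{HZ}, uniformly in $\ep$ and $t$,
\begin{gather*}
\lr{Q_\nu(g,\phi),\phi}\le-c\|\phi\|^2_{\ep,\gamma/2}+C\|\phi\|^2_{L^2_{\gamma/2}},\\
|\lr{Q_\nu(h_1,h_2),\phi}|\le C\|h_1\|_4\|h_2\|_{H^1_3}\|\phi\|_{\ep,\gamma/2},\\
|\lr{\lr v^lQ_\nu(h_1,h_2)-Q_\nu(h_1,\lr v^lh_2),\phi}|\le C\|h_1\|_{2l+5}\|h_2\|_{\ep,l+\gamma/2}\|\phi\|_{L^2_{\gamma/2}}.
\end{gather*}
By Theorem A, $f$ and $g$ are bounded in $H^{N+1}_{2l+7}$. Apply $\pa^\alpha$, $|\alpha|\le N$, to \eqref{err} and pair with $\lr v^{2l}\pa^\alpha u$. The term $Q_\nu(g,\pa^\alpha u)$ is handled by the first and third estimates. In every other collision term, $u$ either is the first argument or carries at most $N-1$ derivatives. By the second and third estimates, such a term is at most $C\|u\|_{H^N_{2l+7}}\|\pa^\alpha u\|_{\ep,l+\gamma/2}$. With $X=\sum_{|\alpha|\le N}\|\pa^\alpha u\|^2_{L^2_l}$ we obtain
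\[
X'+c\|u\|^2_{H^{N+s}_l}\le C\|u\|^2_{H^N_{2l+7}}+C\|R\|^2_{H^N_l}.
\]

Interpolation gives $\|u\|^2_{H^N_{2l+7}}\le\eta\|u\|^2_{H^{N+s}_l}+C_\eta\|u\|^2_{k'}$ for some even $k'=k'(N,l,s)$. Step 1, applied with $k'$, bounds $\|u\|_{k'}$ by $C\ep^{4-2s}e^{-\lambda t}$. Leibniz's rule, \eqref{cons} with $q=2$, \eqref{interp} and \eqref{relax} give
\[
\|R\|_{H^N_l}\le C\ep^{4-2s}\|f-M\|_{H^{N+4}_{l+8}}\le C\ep^{4-2s}e^{-\lambda t}.
\]
Here $\lambda$ has been decreased if necessary. Thus $X'+cX\le C\ep^{8-4s}e^{-2\lambda t}$ and $X(0)=0$, which completes the proof. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{sharp}.}
Let $e_\ep=\int x^md(\mu-\nu)$. For $\mu^\ep$ this is $\int_0^{\ep^2}x\,d\mu$. For $\mu^{\ep,n}$ it is $\int_0^{\ep^2}P_n^2\,d\mu$, where $P_n$ is the monic polynomial vanishing at the nodes, because $x^{2n}-P_n^2$ has degree less than $2n$. In both cases \eqref{mu} and scaling give $e_\ep\ge c\,\ep^{2m+2-2s}$.

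For $\phi\in C_c^\infty$, put $\psi_t(x)=\int Q_x(f(t),f(t))\phi$. By Lemma \ref{smooth}, $\psi^{(m)}_t(x)$ is continuous in $(t,x)$. Since $\mathcal E_m(f_0)\ne0$, we can choose $\phi$ with $\psi_0^{(m)}(0)=-m!$. Expand $\psi_t$ to order $m$ at $x=0$, as for \eqref{dm}. As $(t,\ep)\to0$,
\[
\int R(t)\phi=-\int\psi_t\,d(\mu-\nu)=e_\ep+o(\ep^{2m+2-2s})\ge\tfrac12e_\ep .
\]

The mean of $v'-v$ over the azimuth is $-xz$, and $|v'-v|^2=x|z|^2$. Hence $|A_x\phi|\le C(|z|+|z|^2)$, and so $|\int Q_x(h_1,h_2)\phi|\le C\|h_1\|_4\|h_2\|_4$ for all $x\in I$. By \eqref{err} and Theorem \ref{rates},
\[
\frac d{dt}\int u\phi\ge\tfrac12e_\ep-C\|u\|_4\ge\big(\tfrac12-Ct\big)e_\ep
\]
for small $t$ and $\ep$. Integration in time gives the lower bound.

The map $\mathcal E_m$ is continuous and quadratic, so $\{\mathcal E_m\ne0\}$ is open. Let $\bar f$ be the probability density proportional to $|v|^{2m+2}e^{-|v|^2}$. It vanishes at the origin, and \eqref{carleman} gives
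\[
Q_x(\bar f,\bar f)(0)=\frac{c\,\tau^{2m+2}}{x(1-x)^{(3+\gamma)/2}}\int\bar f(y)|y|^{\gamma+2m+2}e^{-\tau^2|y|^2}dy=c'x^m+O(x^{m+1}),
\]
with $c'>0$. The continuous function $\mathcal E_m(\bar f)$ is thus positive at the origin. For any $f_0$, the map $a\mapsto\mathcal E_m((1-a)f_0+a\bar f)$ is therefore a nonzero polynomial of degree at most two. It does not vanish for small $a>0$, which proves density. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{soft}.}
We use nothing about $\mu$ except that it is a finite nonnegative measure on $I$. Put $g=f^{\nu,\varrho}$ and $u=g-f$, so that
\[
\pa_tu=Q^\varrho_\nu(g,u)+Q^\varrho_\nu(u,f)+(Q^\varrho_\nu-Q_\nu)(f,f)+Q_{\nu-\mu}(f,f).
\]
By the Sobolev embedding, $\lr v^2(|f|+|\nabla^2f|)$ is bounded in $L^\infty\cap L^1_2$. In particular, $\int f\lr v^2|v-y|^\gamma dv\le C$ for all $y$.

\smallskip\noindent\textit{Step 1: The first term.}
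Arguing as for \eqref{kato} and using Lemma \ref{povz},
\[
\int Q^\varrho_x(g,u)\sgn(u)\lr v^2\le\iint g_*|u|\,\Phi_\varrho\,(|v_*|^2-|v|^2).
\]
By antisymmetry, the last integral does not change if $g_*$ is replaced by $g_*-|u_*|$. Since $g\ge0$, we have $|g-|u||\le|g-u|=f$. The integral is therefore at most $C\|u\|_2$.

\smallskip\noindent\textit{Step 2: The second term.}
Let $\Phi$ be locally Lipschitz on $(0,\infty)$, with $|\Phi(r)|+r|\Phi'(r)|\le Cr^\gamma\mathbf 1_{r\le r_0}$ for some $r_0\le\infty$. For this kinetic factor, \eqref{P} holds for $x>0$ with
\[
P(x)=(1-x)^{-3/2}\Phi\Big(\frac{|z|}{\sqrt{1-x}}\Big)\tilde F\Big(\frac x{1-x}\Big).
\]
So \eqref{pw} with $m=0$ remains true, with an additional factor $C\mathbf 1_{|z|\le r_0}$, and \eqref{point} with $m=0$ follows as before.

Take $\Phi=\Phi_\varrho$. If $x\le\lr y^{-2}$, we obtain $\|Q_x^\varrho(\delta_y,f)\|_2\le C\lr y^2$. If $x>\lr y^{-2}$, then
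\[
\|Q_x^\varrho(\delta_y,f)\|_2\le\int f|v-y|^\gamma\Big(|y|^2+\frac{2\lr v^2}x\Big)dv\le C\lr y^2 .
\]
Hence $\|Q^\varrho_\nu(u,f)\|_2\le C\|u\|_2$.

\smallskip\noindent\textit{Step 3: The source terms.}
Take now $\Phi(r)=r^\gamma-\max(r,\varrho)^\gamma$ and $r_0=\varrho$. This gives
\[
\|(Q_x^\varrho-Q_x)(f,f)\|_2\le C\iint_{|z|\le2\varrho}f_*\lr{v_*}^2|z|^\gamma\big(|f|+|\nabla^2f|\big)\lr v^2\le C\varrho^{3+\gamma}.
\]
Next integrate \eqref{point} against $f(y)$, using, for $j\le m+1$,
\[
|z|^{\gamma+2j}\le|z|^\gamma\mathbf 1_{|z|\le1}+C\lr v^{2m+2}\lr y^{2m+2}.
\]
We get $\|\pa_x^iQ_x(f,f)\|_2\le C\|f\|^2_{H^{2m+2}_{2m+6}}$ for $i\le m$. As in Lemma \ref{smooth}, it follows that $\|Q_{\nu-\mu}(f,f)\|_2\le Cd_m(\mu,\nu)$.

\smallskip\noindent\textit{Step 4: Conclusion.}
We have shown that
\[
\frac d{dt}\|u\|_2\le C\big(\|u\|_2+d_m(\mu,\nu)+\varrho^{3+\gamma}\big),
\]
and Gronwall's lemma gives the first assertion. For the second, let $\nu_j$ be as in Lemma \ref{limit}. The first assertion, applied to $(\nu,f^\nu,1)$ in place of $(\mu,f,m)$, shows that $f^{\nu_j,1/j}\to f^\nu$ in $C([0,T];L^1_2)$. It remains to pass to the limit in the estimate for $f^{\nu_j,1/j}-f$. \qed

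\end{document}
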